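\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm,cite}
\usepackage{enumitem}
\usepackage[labelfont=bf,font=small]{caption}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}
\newcommand{\hub}{\mathrm{hub}}
\newcommand{\defn}[1]{\textbf{\textit{#1}}}

\title{Pushing Blocks on Ice with Unlimited Strength: \\ PSPACE-completeness of PushPush-$*$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that PushPush-$*$ is PSPACE-complete. In this puzzle, an agent tries to reach a goal cell, every block is movable, any number of blocks can be pushed at once, and pushed blocks slide until they hit something. It has been known to be NP-hard for over twenty years, while the PSPACE-hardness proof of 2004 covers only agents of bounded strength. An agent of unlimited strength can dig through the walls between gadgets, so our reduction does not try to confine it. The agent walks freely in one large room, and the computation is carried by a sliding block. The same construction shows that reconfiguration in the puzzle Lunar Lockout is PSPACE-complete without fixed robots.
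\end{abstract}

\section{Introduction}

A \defn{PushPush} puzzle \cite{ORourke99,DDO00} consists of a rectangular grid whose cells are empty or hold a block, an agent on an empty cell, and a goal cell for the agent to reach. The agent may step to a horizontally or vertically adjacent empty cell. It may also \defn{push} the maximal run of blocks that starts next to it, provided that an empty cell follows the run. The run then slides until it hits another block or the boundary, and the agent advances one cell.\footnote{The problem is the same if the agent stays put while pushing, because it can step forward or back afterward.} In \defn{PushPush-$k$} the run may have at most $k$ blocks, and in \defn{PushPush-$*$} it may have any length. The puzzles Push-$k$ and Push-$*$ differ only in that the run moves a single cell. The suffix F means that some blocks may be fixed to the grid.

All of these puzzles are NP-hard \cite{DDO00,Hoffmann00,DDHO03}, and many are PSPACE-complete. The latter was shown for Push-$*$F by Bremner, O'Rourke, and Shermer \cite{BOS94}; for PushPush-$k$ with any fixed $k$ by Demaine, Hoffmann, and Holzer \cite{DHH04}; for Push-1F and Push-$k$ with $k\ge2$ by Ani et al.\ \cite{checkable}; and for Push-1 in two independent papers \cite{MIT25,DL25}. Each of these proofs has immovable walls at its disposal. Either the rules provide them, or the strength is bounded by $k$ and a $(k+1)\times(k+1)$ square of blocks serves as one. We settle the sliding puzzle in which neither is the case.

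\begin{theorem}\label{thm:main}
PushPush-$*$ is PSPACE-complete.
\end{theorem}

In particular, PushPush-$*$ is not in NP unless $\mathrm{NP}=\mathrm{PSPACE}$.

To see the difficulty, consider two parallel hallways. However thick the wall between them, an agent in one can shove a whole row of the wall into the other. So the usual picture of an agent walking from gadget to gadget fails before we have built any gadget. Ani et al.\ \cite{checkable} remark that, with unlimited strength and no fixed blocks, even a reusable gadget seems hard to obtain.

One kind of wall survives. If all empty cells lie in a region that meets every row and column in an interval, then nothing outside that region can move. We use a single such region, the \defn{arena}, and leave it almost empty. The agent can walk anywhere in it. The role usually played by the agent passes to one block, the \defn{courier}, which ricochets off isolated blocks and off the arena's boundary. Three ideas make this work.
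\begin{enumerate}
\item We shape the boundary so that a block that misses its target slides into a \defn{pit} and never moves again. Pushing the wrong block then gains nothing.
\item We build a reusable one-bit \defn{switch}. It cannot force the courier to do anything, but it can make a sequence of updates all-or-nothing, which turns out to be enough.
\item We put the goal behind a \defn{gate} that opens only after the courier has been delivered to it. The gate must withstand an agent that can dig, and we prove that it does by counting empty cells.
\end{enumerate}

Several earlier ideas enter here. Allowing gadgets to be broken, as long as breaking them does not pay, is the viewpoint of checkable gadgets \cite{checkable}, although we need no checking phase. Restraining a strong agent by rationing empty cells goes back to Hoffmann \cite{Hoffmann00}. A key block that shortens a slide appears in \cite{ORourke99}. Our switch is a directed version of a vertex in two-color Subway Shuffle, whose hardness proofs also use cycles that must be completed to have an effect \cite{DBO15,Rush20}.

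We also apply the construction to \defn{Lunar Lockout}, in which there is no agent and robots slide until they hit one another. That puzzle is NP-hard \cite{Hock01}, and it is PSPACE-complete if some robots are fixed \cite{HLH03}; see \cite{survey}. We prove PSPACE-completeness without fixed robots when the goal is a given placement of all robots (Theorem~\ref{thm:lunar}). We do not settle the original goal of bringing one robot to one cell.

Positions of both puzzles fit in polynomial space, so both are in PSPACE by Savitch's Theorem. The remaining sections prove hardness. Section~\ref{sec:gadgets} reviews the gadgets framework and shows that networks of switches are hard. Section~\ref{sec:arena} develops arenas, pits, and the gate. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, Section~\ref{sec:lunar} treats Lunar Lockout, and Section~\ref{sec:open} lists open problems.

\section{Gadgets Framework}\label{sec:gadgets}

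In the motion-planning-through-gadgets framework \cite{DGLR18}, a \defn{gadget} has finitely many states, locations, and transitions. A transition $(q,a)\to(r,b)$ allows entering at location $a$ in state $q$ and leaving at location $b$ in state $r$. A \defn{system} consists of gadgets with initial states and an undirected connection graph on their locations, whose edges can be traversed freely. \defn{Reachability} asks whether one can travel from a given start location to a given goal location.

\subsection{Known Hardness Results}

The directed open-optional \defn{self-closing door} has two states, open and closed. It may be opened by visiting its opening location. When open, it may be traversed from its entrance to its exit, which closes it.

\begin{theorem}[{\cite{doors}; see \cite[Theorem 2.5]{checkable}}]\label{thm:doors}
Reachability in systems of self-closing doors is PSPACE-hard.
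\end{theorem}

This is the only hardness result we use. We name the two states $0$ and $1$.

\subsection{Switch Networks}

\begin{definition}
A \defn{switch} has states $0,1$, entrances $\In_0,\In_1$, exits $\Out_0,\Out_1$, and transitions
\[
(i,\In_i)\to(j,\Out_j)\qquad\text{for all } i,j\in\{0,1\}.
\]
A \defn{switch network} consists of switches with initial states, an extra vertex called the \defn{hub}, and directed \defn{arcs}. Each arc leads from an exit or the hub to an entrance or the hub. A \defn{walk} is a sequence of arcs, starting at the hub, in which consecutive arcs either meet at the hub or are joined by a transition available in the current state of a switch.
\end{definition}

Thus a switch remembers the exit last used, and it must next be entered through the matching entrance. It never restricts the choice of exit.

\begin{lemma}\label{lem:switch}
Given a reachability instance for self-closing doors, we can construct in polynomial time a switch network, a marked arc, and an assignment $\tau$ of states to the switches such that the following are equivalent:
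\begin{enumerate}[label=(\alph*)]
\item the goal location of the door system is reachable;
\item some walk uses the marked arc twice;
\item some walk ends at the hub with the switches in states $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the components of the connection graph \defn{places}, and let $s$ and $t$ be the places of the start and goal. Each transition of each door $x$ is an \defn{instruction}: move from place $u$ to place $v$ while changing $x$ from state $b$ to state $b'$. For each door, add an instruction from $t$ to $t$ that changes it from $1$ to $0$. These additions do not affect whether $t$ is reachable.

Form a directed \defn{control graph} by replacing each instruction $e$ with a path
$u\to e_1\to e_2\to e_3\to v$, and label the edge $e_1\to e_2$ with $(x,b,b')$. Call the places and the vertices $e_2$ \defn{even}, and the other vertices \defn{odd}. Every edge joins an even vertex to an odd one, and no two edges join the same pair.

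The network has a switch for each door, in that door's initial state. It has a switch for each control vertex, in state $1$ for $s$ and state $0$ otherwise. It also has a \defn{guard} switch for each control edge and one more guard $g^*$. Every guard $g$ starts in state $0$ and has arcs $\hub\to g.\In_0$ and $g.\Out_0\to\hub$.

Consider a control edge with guard $g$, even end $\alpha$, and odd end $\beta$. Let $i=1$ if $\alpha$ is its tail, and $i=0$ otherwise. Add the arcs
\[
g.\Out_1\to\alpha.\In_i,\qquad \alpha.\Out_{1-i}\to\beta.\In_{1-i}.
\]
If the edge is unlabeled, close this loop with $\beta.\Out_i\to g.\In_1$. If it has label $(x,b,b')$, close the loop with
\[
\beta.\Out_i\to x.\In_b,\qquad x.\Out_{b'}\to g.\In_1.
\]
Following the loop changes the tail from $1$ to $0$, the head from $0$ to $1$, and the door, if any, from $b$ to $b'$. Finally, give $g^*$ the loop formed by $g^*.\Out_1\to t.\In_1$ and $t.\Out_1\to g^*.\In_1$, and mark the second of these arcs. Let $\tau$ be $1$ on $t$ and $0$ elsewhere.

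A \defn{round} of a guard $g$ is a part of a walk from $g.\Out_1$ to the next entry into a guard. By induction along the walk, all guards are in state $0$ whenever the walk is at the hub, and $g$ is the only guard in state $1$ during a round of $g$. Indeed, a round visits one even switch, then at most one odd switch, then at most one door, and arrives at $\In_1$ of a guard. That guard must be $g$.

We claim that every round of $g$ follows the loop of $g$. Its first and last arcs are forced, because $g.\Out_1$ and $g.\In_1$ have one arc each. This settles $g^*$. For an unlabeled edge, it shows that the even and odd switches are $\alpha$ and $\beta$, and only one arc joins them. For a labeled edge, the even switch is $\alpha=e_2$, and the odd switch is a neighbor of $e_2$ with an arc to a door. Only $\beta=e_1$ qualifies, and it has just one such arc. This proves the claim.

Consequently, between rounds exactly one control vertex is in state $1$, and the rounds move this $1$ through the control graph exactly as the doors allow. If $t$ is reachable, we can move the $1$ there, and then either make two rounds of $g^*$ or reset all doors. So (a) implies (b) and (c), and (c) implies (a). If a walk continues after using the marked arc, then it has completed a round of $g^*$, which began with $t$ in state $1$. So (b) implies (a).
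\end{proof}

\section{Arena Framework}\label{sec:arena}

We now turn to PushPush-$*$. Coordinates $(x,y)$ increase to the east and north, and a \defn{line} is a row or a column. A push exchanges a run of blocks with the maximal run of empty cells beyond it. We can therefore view it as pulling that run of empty cells up to the agent. We use two consequences.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} Every block moved by a push starts between two empty cells of the line of the push.
\item\label{E2} If there is no empty cell on one side of a line, then this remains true, and no push perpendicular to the line empties a cell of it.
\end{enumerate}

\subsection{Walls and Pits}

An \defn{arena} is a finite set $A$ of cells that meets every line in an interval. Suppose that all cells outside $A$ hold blocks. By \ref{E1}, those blocks never move, so we call them the \defn{wall}. The blocks inside $A$ are \defn{loose}. Fix a number $L$ larger than the number of loose blocks.

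\begin{definition}
An end of a line of $A$ is a \defn{pit} if the last $L$ cells of the line all border the wall on one side. A loose block is \defn{lost} if it belongs to a run of blocks along such a line that reaches the pit's end. Other loose blocks are \defn{live}.
\end{definition}

\begin{lemma}\label{lem:pit}
A lost block never moves again.
\end{lemma}

\begin{proof}
A run of blocks that ends at the wall cannot move along its line: in one direction it has no room, and in the other the agent has nowhere to stand. A lost block belongs to such a run along the line of its pit. This run has fewer than $L$ blocks, so the block also touches the wall along the perpendicular line.
\end{proof}

\subsection{The Gate}

The agent can walk around the arena, so the goal must lie outside it. Any empty cell that we add outside may let the agent push the wall. The next lemma shows that a suitably placed corridor must nevertheless be left intact until the agent walks into it.

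\begin{lemma}\label{lem:corridor}
Suppose that the agent is outside the quadrant $Q=\{x>a,\ y<b\}$, and that the empty cells of $Q$ are exactly $(a+1,b-h),\dots,(a+m,b-h)$, where $h>m\ge1$. Then any play that reaches $(a+m,b-h)$ first reaches $(a,b-h)$ without entering $Q$ or changing any cell of $Q$. The same holds after rotation or reflection.
\end{lemma}

\begin{proof}
Follow the play, and keep the agent outside $Q$ by shrinking $Q$. When the agent enters from the west, delete the westmost column of $Q$. When it enters from the north, delete the top row.

Count the empty cells of the current $Q$. No move increases this count, because empty cells move toward the agent. Each entry decreases it, because the agent's new cell is empty and is deleted from $Q$. A push that changes a cell of $Q$ without entering also decreases it: the pulled run meets $Q$, moves toward the agent, and ends up with a cell outside $Q$.

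To reach $(a+m,b-h)$, the agent must enter $m$ times from the west or $h$ times from the north. The count starts at $m<h$. So there are exactly $m$ entries, all from the west, and no other move decreases the count. In particular, $Q$ is unchanged until the first entry. That entry takes place in a row containing an empty cell of $Q$, so it starts from $(a,b-h)$.
\end{proof}

Let $A$ be an arena whose bottom row is $\{(x,1):c-4\le x\le W\}$, where $W\ge c$ is the largest $x$-coordinate in $A$. Suppose that the agent starts in $A$ and that the bottom row starts empty. Put $m=W-c+4$ and $h=m+1$. The \defn{gate}, shown in Figure~\ref{fig:gate}, consists of the following additional empty cells:
\begin{itemize}
\item the cell $e=(c-4,0)$;
\item the \defn{tray}, which runs from $(c-1,0)$ to $z=(W+1,0)$;
\item the \defn{shaft}, which runs from $(c-3,-1)$ to $(c-3,-h)$;
\item the \defn{gallery}, which runs from $(c-2,-h)$ to $f=(W+1,-h)$ and has $m$ cells;
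\item the goal $g=(W+2,1-h)$.
\end{itemize}
The board is the bounding rectangle of the arena and the gate. All its other cells hold blocks.

\begin{figure}[!htbp]
\centering
\begin{minipage}{0.3\linewidth}
\begin{verbatim}
y =  1   .....##
     0   e##..z#
    -1   #.#####
    -2   #.#####
    -3   #.#####
    -4   #.####g
    -5   #....f#
\end{verbatim}
\end{minipage}
\caption{The gate for $W=c$, in columns $c-4$ through $c+2$. Blocks are drawn as \texttt{\#}, and all other cells are empty. The top row of the picture is the bottom row of the arena.}
\label{fig:gate}
\end{figure}

The agent needs the empty cell $z$ for its last push. Opening the shaft fills $z$, unless a block has been dropped into the tray.

\begin{theorem}\label{thm:gate}
Compare the board with the gate to the arena $A$ without it.
\begin{enumerate}[label=(\alph*)]
\item Suppose that the agent can play in $A$ so that the first block to enter the bottom row slides alone down column $c$, and can then walk to $(c-4,1)$. Then the goal is reachable.
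\item If the goal is reachable, then some play in $A$ brings a block into the bottom row.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) With the gate present, the block slides on to $(c,0)$. The agent walks to $e$ and pushes east. Two blocks slide one cell and stop against $(c,0)$, leaving the agent above the shaft. It walks to $f$, pushes north to fill $z$, and steps east to the goal.

(b) Take a play that ends on first reaching the goal. We repeatedly shorten it.

The goal is the only empty cell in the last column of the board. If it were filled, it would stay filled by \ref{E1} and \ref{E2}. So the play without its last step is legal on the board with the goal filled in, and it ends at $(W+1,1-h)$. We pass to that board.

By \ref{E2}, the cell $(W+1,1-h)$ was emptied by a vertical push. Its column starts with two empty cells, $z$ and $f$, and never gains more. A vertical push there needs two nonadjacent empty cells and leaves them adjacent. Hence there is exactly one such push, and neither $z$ nor $f$ is filled before it. Since $h>2$, this push is made from $f$. Cut the play when it first reaches $f$. Throughout what remains, $z$ is empty.

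Apply Lemma~\ref{lem:corridor} to the gallery and the quadrant $\{x>c-3,\ y<0\}$. It gives a prefix that reaches $(c-3,-h)$ and is legal with the gallery filled in. On that board, apply the lemma to the shaft, using a quadrant bounded by row $0$ and by a column far outside the board. We obtain a prefix that reaches $(c-3,0)$ and is legal with every row below $0$ filled in.

The cell $(c-3,0)$ starts with a block, so some push in this prefix changes row $0$. Consider the first such push. If it is horizontal, there are two possibilities.
\begin{itemize}
\item The agent pushes east from $e$. This pulls the whole tray and fills $z$, a contradiction.
\item The agent pushes west from $(c-1,0)$. Afterward all empty cells of row $0$ have $x\ge c-2$. By \ref{E1} and \ref{E2} this remains true, so the agent never reaches $(c-3,0)$, a contradiction.
\end{itemize}
So the push is vertical, and it sends a block south out of $A$.

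Now consider the first push that sends a loose block into row $1$ or row $0$. Until then, row $0$ is unchanged and the bottom row of $A$ is empty. So the agent has made no push from row $0$, and its walks in row $0$ can be replaced by walks in row $1$. Up to and including this push, we have a play in $A$ that brings a block into the bottom row.
\end{proof}

\section{PushPush-$*$ is PSPACE-complete}\label{sec:main}

Fix a switch network from Lemma~\ref{lem:switch}. We build an arena in which a block can reach the bottom row if and only if some walk uses the marked arc twice.

\subsection{Wiring Diagram}

Besides switches, we use \defn{junctions}. A junction has two entrances and two exits, and the courier may pass from either entrance to either exit. A \defn{wire} joins one exit to one entrance, and each entrance or exit has at most one wire.

Every wire will turn only clockwise or only counterclockwise. Each entrance and exit will accept just one of these two \defn{senses}, but a junction has an entrance and an exit of each sense. So we can join any exit to any entrance by inserting a junction where needed.

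Give each switch exit a binary tree of junctions that fans out to its arcs. Give each switch entrance a binary tree that collects its arcs. Each tree has at least one junction. The hub becomes a junction with a tree on each side, and each arc becomes a connection between two trees. By inserting junctions, we ensure that the connection for the marked arc contains a clockwise wire, the \defn{marked wire}. Add one more junction $J_0$, as yet unconnected.

The construction uses at most six loose blocks per wire, one per switch or junction, and four more. Let $N$ be this total, and set $L=N+5$.

\subsection{The Arena and Its Gadgets}

The upper part of the arena is a stepped pyramid. Each row $y\ge1$ is an interval $[-w,w]$, and we call $w$ its \defn{radius}. Starting from row $1$, of radius $W$, we build upward with two operations. Here $w$ is the radius of the current top row.
\begin{itemize}
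\item A \defn{ledge} adds one row of radius $w-L$. This gives the previous row a pit at both ends.
\item A \defn{cliff} adds $L$ rows of radius $w$ and then one of radius $w-1$. This gives columns $\pm w$ a pit at the top.
\end{itemize}
Each junction and each switch occupies its own layer of the pyramid; see Figure~\ref{fig:gadgets}.

\begin{figure}[!htbp]
\centering
\begin{minipage}{0.42\linewidth}
\begin{verbatim}
#######.....#######
##.......S.......##  rim
##.......C.......##  chord
##...............##
  v      ^      v
\end{verbatim}
\end{minipage}
\begin{minipage}{0.42\linewidth}
\begin{verbatim}
######.......######
######.......######  y+1
##...R.......C...##  y
...................  y-1
     ^v     v^
\end{verbatim}
\end{minipage}
\caption{A junction (left) and a switch (right), with ledges shortened, just after the courier \texttt{C} has arrived. The block \texttt{S} is a stopper and \texttt{R} is the resident. Arrows mark the columns along which the courier arrives and leaves.}
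\label{fig:gadgets}
\end{figure}

\paragraph{Junction.}
The layer consists of a cliff, then $L$ more rows of the current radius $a$, then a ledge. The last row of radius $a$ is the \defn{rim}, and the row beneath it is the \defn{chord}. The rim has pits at both ends, and columns $\pm a$ and $\pm(a+1)$ have pits at the top.

The junction has a \defn{feed column} near the center of the pyramid, with a block, its \defn{stopper}, where this column meets the rim. The courier slides up the feed column and stops on the chord. The agent pushes it to either end of the chord. Then the agent stands on the end of the rim and pushes it down the \defn{exit column} $a$ or $-a$. The two entrances are wires that reach the feed column from the west and from the east.

\paragraph{Switch.}
The layer consists of two ledges followed by two cliffs. It thus has consecutive rows $y-1$, $y$, $y+1$ of radii $a+2L$, $a+L$, $a$. Rows $y-1$ and $y$ have pits at both ends, and columns $\pm a$ and $\pm(a-1)$ have pits at the top.

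The cells $(\pm(a+1),y)$ are the \defn{slots}. They are the top cells of the \defn{entry columns} $\pm(a+1)$. One slot holds a block, the \defn{resident}. The courier slides up the other entry column into the free slot. The agent then pushes either of these two blocks along row $y$ until it hits the other. The block that stayed is the new resident. The block that moved is the new courier, and it can be pushed down the \defn{exit column} $a$ or $-a$ next to the resident.

Let the state be $0$ when the resident is in the west slot. Then $\In_0$ is the east entry column and $\Out_0$ is the west exit column, while $\In_1$ and $\Out_1$ are their mirror images. The moves just described are exactly the four transitions of a switch.

\paragraph{Assembly.}
Let $K$ be a sufficiently large constant multiple of $N$. From bottom to top, the pyramid consists of:
\begin{enumerate}
\item $K$ ledges, which give pits to the \defn{routing rows} $1,\dots,K$;
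\item the layer of $J_0$, whose east exit column we call $c$;
\item $K$ cliffs, which give pits to the west and east \defn{outer columns};
\item the layers of all other junctions and all switches;
\item $K$ cliffs, which give pits to the \defn{inner columns} $1,\dots,K$.
\end{enumerate}
We choose $W$ so that the last row has radius $0$. Finally, extend each column $x\in[-W,W]$ downward to
\[
y=-L\,\bigl(W+1+\min(x,c-4)\bigr).
\]
The resulting set $A$ is an arena. Every column $x<c-4$ has a pit at the bottom, and the bottom row spans columns $c-4$ through $W$. So Theorem~\ref{thm:gate} applies after a vertical shift. Because $L\ge5$, all columns in items 3--5 lie west of column $c-4$.

\subsection{Wires and the Latch}

A wire has six straight \defn{legs}. Each leg has a stopper in the cell just beyond its end, so a courier pushed along one leg stops at the start of the next. A counterclockwise wire goes
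\begin{enumerate}
\item south along an exit column to a low routing row;
\item east to an east outer column;
\item north to a high routing row;
\item west to a west outer column;
\item south to another low routing row;
\item east to a feed column or an entry column.
\end{enumerate}
It starts at the east exit of a junction or the west exit of a switch. It ends at a feed column or at the west entry column of a switch. A clockwise wire follows the same description with east and west exchanged.

Give each wire its own three rows and two outer columns, with all low rows below all high rows. Give each junction its own inner column as feed column. Keep these lines at distance at least $10$ from each other and from the edges of their bands. Wires cross freely, since no block rests at a crossing.

There is one exception to the spacing. On the west side of a switch, the incoming wire ends on some row $r$, so its last stopper is at $(-a,r)$, in the exit column. We let this block also serve as the first stopper of the outgoing wire, whose second leg therefore uses row $r+1$. The east side is symmetric.

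It remains to detect a second use of the marked wire. We insert a \defn{latch} into its third leg, which runs north along a west outer column $p$. Choose a new routing row $\ell$ between the low and high rows, and a new inner column, both spaced as above. Put a stopper at $(p,\ell+1)$, and put a block, the \defn{key}, where row $\ell$ meets the new column. Shift the part of the leg above row $\ell$, with its stopper, to column $p+1$. Add a leg along row $\ell-1$ from $(p,\ell-1)$ east to the feed column of $J_0$.

On its first visit, the courier stops at $(p,\ell)$. The agent pushes the key west to $(p+1,\ell)$, and the key continues north as the new courier. The old courier stays \defn{parked} at $(p,\ell)$. On the second visit, the courier therefore stops at $(p,\ell-1)$, and from there it can be sent to $J_0$.

Initially, the residents encode the initial states of the switches. The courier is on the hub's chord, just below its stopper, and the agent is in the bottom row of $A$.

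\subsection{Correctness}

Call the pushes described above \defn{intended}. A \defn{standard position} is a placement of the loose blocks that is reached by intended pushes alone. In a standard position, every loose block other than the courier is a \defn{post}. The posts are the stoppers, the residents, and the key or the parked block. By construction, until the second visit to the latch, sequences of intended pushes trace exactly the walks of the switch network.

\begin{lemma}\label{lem:complete}
If some walk uses the marked arc twice, then the hypothesis of Theorem~\ref{thm:gate}(a) holds.
\end{lemma}

\begin{proof}
Follow the walk with intended pushes. On the second visit to the latch, send the courier to $J_0$ and then down column $c$, which contains no other block. The cell behind each pushed block is empty and lies in $A$. The loose blocks always form well-separated groups of at most three, and these enclose no empty cell. So the agent can walk to wherever it is needed.
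\end{proof}

For the converse we must account for all other pushes. The main one is a \defn{backfire}: the courier is at the start of a leg, and the agent pushes that leg's stopper back against the courier. For this purpose, a feed column counts as a leg, as does each half of the leg split by the latch. We also call it a backfire when the courier is pushed against the key. The \defn{cross line} of a backfire is the line through the landing cell that is perpendicular to the push.

\begin{lemma}\label{lem:lines}
In every standard position before the courier's second arrival in column $p$, the following hold.
\begin{enumerate}[label=(\alph*)]
\item No two posts share a line, except for the parked block and the adjacent stopper.
\item The courier's two lines are the one along which it arrived and the one along which it is intended to leave. On the first, it is adjacent to the wall or to a post, and there is no further loose block. On the second, there is at most one post.
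\item The cross line of a backfire contains no post, except possibly one adjacent to the landing cell. Either this line has pits at both ends, or the landing cell is one of its end cells.
\end{enumerate}
\end{lemma}

\begin{proof}
A stopper lies on the line of its own leg and on a line adjacent to the following leg or chord. These lines are reserved for it by the spacing. The two wires that enter a feed column come from opposite sides, so their last stoppers are in different columns. The shared stopper at a switch is the only post in its exit column and in row $r$. A resident is the only post in its row and its entry column. At the latch, rows $\ell-1,\ell,\ell+1$ have one post each. So do columns $p-1,p,p+1$, apart from the parked block. This gives (a) and (b).

For (c), the cross line runs next to the line on which the courier arrived, on the side toward which the current leg points. For legs 3--6 and for feed columns, the only post next to the preceding leg is the stopper of the leg before that. All turns of a wire, including the turn into a feed column, have the same sense. So that earlier leg points opposite to the current one, and its stopper is on the other side. The cross line is therefore a routing row or outer column with no post.

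For leg 2, the cross line is column $\pm(a+1)$ of a junction or column $\pm(a-1)$ of a switch. For leg 1 at a switch, it is row $y-1$. These lines have two pits and no post. For leg 1 at a junction, the landing cell is an end of the row beneath the chord, which has no post.

At the latch, a backfire along column $p+1$ lands at $(p+1,\ell+1)$, adjacent to the only post in that routing row. A courier pushed against the key lands in an inner column with no post.
\end{proof}

\begin{lemma}\label{lem:sound}
If some play in $A$ brings a block into the bottom row, then some walk uses the marked arc twice.
\end{lemma}

\begin{proof}
Suppose that no walk does. Then Lemma~\ref{lem:lines} applies to every standard position, and the courier never reaches $J_0$ in a standard position. Every line through a block of a standard position has pits at both ends, unless it is a chord or an entry column.

We first check that lost blocks stay out of the way. They occupy only the last $N$ cells of pits. Such a cell lies on a perpendicular line used by a standard position or a backfire only at the upper corners of a junction. There, the pit of an exit column contains the ends of the rim, the chord, and the row beneath. The end of the rim belongs to both pits, so a block stopped by it is lost as usual. No block will move along the row beneath the chord. The chord itself is treated in Case~\ref{case:chord} below. Thus, on a line with two pits, a pushed run either hits a live block or is lost. Call a push of the latter kind a \defn{loss}. By Lemma~\ref{lem:pit}, a loss just deletes live blocks.

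Call a position \defn{inert} if
\begin{itemize}
\item every line has at most two live blocks, which are adjacent if there are two; and
\item for each live block and each of its lines, either the line has two pits or the block is in an end cell of the line.
\end{itemize}
In the inert positions that arise below, every push is a loss, and the position remains inert.

Now suppose that the live blocks form a subset of a standard position, as they do initially. Consider a push that is not a loss. A block in a slot cannot move vertically, and a block at the end of a chord cannot move horizontally. By Lemma~\ref{lem:lines}(a,b), the courier must therefore be live, and the push must be along the line on which it is intended to leave. There are four cases.
\begin{enumerate}
\item \textit{The push has its intended result.} This includes both ways of bringing together the two blocks in a switch. The live blocks again form a subset of a standard position.

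\item \textit{The push is a backfire.} The only two nonadjacent live blocks on a common line become adjacent. By Lemma~\ref{lem:lines}(c), the position is inert.

\item \textit{The courier slides up the entry column on the resident's side.} If the resident has been lost, the courier reaches the slot and is the only live block in its row. The position is inert. Otherwise the courier stops beneath the resident, as the only live block in row $y-1$. From then on, the only push other than a loss moves the courier into the slot after the resident has been lost. This again gives an inert position.

\item\label{case:chord} \textit{The courier slides along a chord toward a corner that holds a lost block.} If it reaches the end of the chord, it is lost. Otherwise that end holds a lost block too, and the courier stops next to it, in column $\pm(a-1)$. It can no longer move horizontally, and no other live block shares either of its lines. Pushing it north loses it in the rim's pit, and pushing it south loses it in a bottom pit. So only losses remain possible.
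\end{enumerate}

By induction, the live blocks form a subset of a standard position until one of Cases 2--4 occurs, and each of those cases describes the whole remaining play. At no time is a live block in a column $x\ge c-4$. Lost blocks do not move, and only these columns meet the bottom row. Hence no block reaches that row.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a system of self-closing doors, construct the switch network of Lemma~\ref{lem:switch}, the arena $A$, and the gate. The board has width $O(N^2)$ and height $O(N^3)$, and it can be computed in polynomial time. By Theorem~\ref{thm:gate} and Lemmas~\ref{lem:complete} and~\ref{lem:sound}, the agent can reach the goal if and only if some walk uses the marked arc twice. By Lemma~\ref{lem:switch}, this happens if and only if the door system is solvable. Theorem~\ref{thm:doors} now gives PSPACE-hardness.
\end{proof}

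\section{Lunar Lockout Reconfiguration is PSPACE-complete}\label{sec:lunar}

A position of Lunar Lockout is a finite set of robots on a grid with no walls. A move selects a robot and a direction in which another robot lies on the same line. The selected robot slides until it is adjacent to the nearest such robot. The \defn{reconfiguration} problem gives two positions of unlabeled robots and asks whether the first can be turned into the second.

\begin{theorem}\label{thm:lunar}
Lunar Lockout reconfiguration is PSPACE-complete, with all robots movable.
\end{theorem}

\begin{proof}
Robots stay within their initial bounding box, so the problem is in PSPACE. For hardness, use the layout of Section~\ref{sec:main} without the latch and $J_0$, and make three changes.
\begin{enumerate}
\item Remove the wall. Put a robot, called a \defn{bumper}, just above each slot and just beyond each end of each chord.
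\item Let wires leaving a junction make their first turn toward the center. The cross line of leg 2 is then column $\pm(a-1)$, which has no bumper.
\item Let wires entering a switch approach the entry column from the center. Each uses its own row and its own last stopper, in column $\pm(a+2)$, so no stoppers are shared.
\end{enumerate}
The last two changes reverse the senses of some entrances and exits, and we insert junctions accordingly. All loose blocks become robots. The target is the position with all bumpers and stoppers in their initial cells, the residents in the states $\tau$, and the courier in its initial cell. Intended pushes are legal moves, so condition (c) of Lemma~\ref{lem:switch} makes the target reachable.

Conversely, consider a play that reaches the target. The pyramid narrows as it rises, so each east bumper is the only robot in the closed quadrant to its northeast. A moving robot lands strictly between two previously occupied cells. Hence no robot enters this quadrant while the bumper is in place. If the bumper moves, the quadrant becomes empty and stays empty, and the target becomes unreachable. West bumpers are symmetric. So no bumper moves.

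The proof of Lemma~\ref{lem:lines} applies to the remaining robots, and no cross line contains a bumper. The possible unintended moves are therefore as follows.
\begin{itemize}
\item The courier slides from one end of a chord to the other. This merely revises its choice of exit.
\item The courier is in the entry column on the resident's side, and it or the resident moves. These two robots can occupy only the top two cells of the column below the bumper, the cell where the courier arrived, and the cell above that. None of these cells offers a horizontal move. So the courier never returns to the hub.
\item A stopper backfires. Then no further move is possible, unless the courier is at the end of a chord and can leave by the other end. In that case the displaced stopper sits directly beneath the chord's end, alone in its row. Its column is visited only by the courier, in the adjacent cell, so it takes no further part in the play. In both cases its initial cell stays empty.
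\end{itemize}
The last two kinds of move make the target unreachable. Hence the play traces a walk that ends at the hub in states $\tau$. Lemma~\ref{lem:switch} and Theorem~\ref{thm:doors} complete the proof.
\end{proof}

\section{Open Problems}\label{sec:open}

Together with \cite{DHH04}, Theorem~\ref{thm:main} determines the complexity of PushPush for every strength, with or without fixed blocks; see Table~\ref{tab:summary}. Our reduction relies on long slides, so it does not apply to Push-$*$.

\begin{table}[!htbp]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & \textbf{PushPush-$k$, fixed $k\ge1$} & \textbf{PushPush-$*$} \\
\hline
\textbf{No fixed blocks} & PSPACE-complete \cite{DHH04} & PSPACE-complete [\S\ref{sec:main}] \\
\hline
\textbf{Fixed blocks allowed} & PSPACE-complete \cite{DHH04} & PSPACE-complete [\S\ref{sec:main}] \\
\hline
\end{tabular}
\caption{Complexity of reaching a goal in PushPush puzzles. The second row follows from the first.}
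\label{tab:summary}
\end{table}

The main remaining question is Lunar Lockout with its original goal of bringing one robot to one cell. Theorem~\ref{thm:lunar} uses the target position to keep the bumpers in place. Without it, a bumper can slide across its gadget and become a second courier. Can this be detected in the manner of checkable gadgets \cite{checkable}, even though the extra courier may interfere with the check?

One can also change the rules of PushPush-$*$ so that a sliding run collects the blocks it hits and keeps going. Isolated stoppers are useless under this rule. Is that variant PSPACE-complete as well?

\end{document}
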